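\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\rad{\mathop{\mathrm{rad}}}
\def\trace{\mathop{\mathrm{trace}}}
\def\Hom{\mathop{\mathrm{Hom}}\nolimits}
\def\Cl{\mathop{\mathrm{Cl}}}

\begin{document}

\title{Denominators of norm relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biasse, Fieker, Hofmann and Page proved that the optimal denominator of a norm
relation in a finite group $G$ divides $|G|^3$. We obtain the best possible
exponent by showing that it divides $|G|$, and prove the same bound for
generalised norm relations. We then show that scalar norm relations obey no
bound of this kind: already for elementary abelian $2$-groups, their
denominators can be exponential in $|G|$, and can be divisible by any given
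prime.
\end{abstract}

\maketitle

For a subgroup $H$ of a finite group $G$, let $N_H \in {\mathbb Z}[G]$ be the
sum of the elements of $H$. A {\it norm relation}\/ with respect to a set
${\mathcal H}$ of subgroups is an equation
$$
d = \sum_i a_i N_{H_i} b_i, \qquad \text{where } \
a_i, b_i \in {\mathbb Z}[G] \ \text{ and } \ H_i \in {\mathcal H},
$$
in which the {\it denominator}\/ $d$ is a positive integer. If $G$ is the Galois
group of a number field, such a relation recovers the units and the class group
of the field from those of its subfields, up to an error killed by $d$. We are
concerned here with the following question: if a norm relation exists, how
large can the least possible denominator be in terms of $|G|$?

J.-F.~Biasse, C.~Fieker, T.~Hofmann and A.~Page showed that the least
denominator divides $|G|^3$, see \cite[Theorem 2.20]{BFHP}. For abelian groups
they obtained smaller denominators from explicit relations which go back to
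T.~Funakura, \cite{Fu}. To treat fields which are not Galois, F.~Etienne
introduced generalised norm relations in \cite{Et}, and proved that the
corresponding invariant divides $|G|^2$.

In Sections \ref{trace} and \ref{perm} we replace both bounds by $|G|$. The
arguments are elementary, and what they settle is the optimal form of these two
theorems rather than a stated conjecture. In Section \ref{nilp} we find the
exact bound for nilpotent groups of each order, and give examples showing that
the exponent $1$ cannot be lowered. In Section \ref{scalar} we consider
relations whose coefficients $a_i$ and $b_i$ are integers, and construct
examples in $2$-groups for which every denominator is divisible by a prescribed
prime $p$.

\section{The character of the norm ideal}\label{trace}

Let $I({\mathcal H})$ be the two-sided ideal of ${\mathbb Z}[G]$ generated by
the elements $N_H$ for $H \in {\mathcal H}$. As in \cite{BFHP}, the {\it optimal
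denominator}\/ is the integer $d({\mathcal H}) \ge 0$ defined by
$$
I({\mathcal H}) \cap {\mathbb Z} = d({\mathcal H}){\mathbb Z}.
$$
A norm relation exists precisely when $d({\mathcal H}) > 0$, i.e., when
$I({\mathcal H})$ has finite index in ${\mathbb Z}[G]$. It is convenient to
allow the trivial subgroup to belong to ${\mathcal H}$, in which case
$d({\mathcal H})=1$.

Let $R$ be a principal ideal domain of characteristic zero. By an
$R[G]$-lattice we mean a left $R[G]$-module $L$ which is free of finite rank
over $R$. If $\chi_L$ is the character of $L$, we set
$$
z_L = \sum_{g \in G} \chi_L(g^{-1})\, g \ \in \ R[G].
$$
The next lemma uses the classical embedding of a lattice in a free module by
means of its matrix coefficients. The same maps underlie the Schur relations
and Jacobinski's formula for the conductor of a maximal order, see \cite{CR}.

\begin{lemma}\label{key}
Suppose that $L$ is generated as an $R[G]$-module by elements each of which is
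fixed by some member of ${\mathcal H}$. Then $z_L \in R \otimes I({\mathcal H})$.
\end{lemma}

\begin{proof}
For $f \in \Hom_R(L,R)$ and $v \in L$, let
$$
m_f(v) = \sum_{g \in G} f(g^{-1}v)\, g .
$$
Replacing $g$ by $hg$ shows that $m_f(hv)=h\,m_f(v)$ for $h \in G$, so the map
$m_f \colon L \to R[G]$ is $R[G]$-linear. If $v$ is fixed by $H$, then $m_f(v)$
is invariant under left multiplication by $H$. Its coefficients are then
constant on each coset $Hg$, and so $m_f(v) \in N_H R[G]$. The hypothesis on $L$
now gives
$$
m_f(L) \subseteq R \otimes I({\mathcal H}) \qquad \text{ for all } \ f.
$$
If $v_1, \dots, v_n$ is a basis of $L$ with dual basis $f_1, \dots, f_n$, then
$\chi_L(g^{-1}) = \sum_i f_i(g^{-1}v_i)$. Hence $z_L = \sum_i m_{f_i}(v_i)$
belongs to $R \otimes I({\mathcal H})$.
\end{proof}

\begin{theorem}\label{main}
If $d({\mathcal H}) > 0$, then $d({\mathcal H})$ divides $|G|$.
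\end{theorem}

\begin{proof}
We apply Lemma \ref{key} with $R={\mathbb Z}$ to the ideal $L=I({\mathcal H})$
itself. As a left module it is generated by the elements $N_H g$, where
$H \in {\mathcal H}$ and $g \in G$, and $N_Hg$ is fixed by $H$. Since $L$ has
finite index in ${\mathbb Z}[G]$, its character is the regular character.
Consequently $z_L = |G|$, and so $|G| \in I({\mathcal H})$.
\end{proof}

\section{Generalised norm relations}\label{perm}

Let $H$ be a subgroup of $G$, and let ${\mathcal J}$ be a set of subgroups. In
the terminology of \cite{Et}, there is a {\it generalised norm relation}\/ with
respect to $H$ and ${\mathcal J}$ if
$$
N_H \in {\mathbb Q} \otimes I({\mathcal J}). \qquad (*)
$$
Equivalently, every simple ${\mathbb Q}[G]$-module with a nonzero $H$-fixed
vector has a nonzero $J$-fixed vector for some $J \in {\mathcal J}$. The role of
the optimal denominator is taken by the least positive integer
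$c({\mathcal J},H)$ such that multiplication by this integer on
${\mathbb Z}[G/H]$ factors through a finite direct sum of modules
${\mathbb Z}[G/J]$ with $J \in {\mathcal J}$. The integers which admit such a
factorization form an ideal, so the following theorem says that
$c({\mathcal J},H)$ divides $|G|$.

\begin{theorem}\label{general}
If $(*)$ holds, there exist $J_1, \dots, J_k \in {\mathcal J}$, not necessarily
distinct, and ${\mathbb Z}[G]$-linear maps
$$
{\mathbb Z}[G/H] \stackrel{\psi}{\longrightarrow}
\bigoplus_{j=1}^k {\mathbb Z}[G/J_j]
\stackrel{\varphi}{\longrightarrow} {\mathbb Z}[G/H]
$$
such that $\varphi \circ \psi$ is multiplication by $|G|$.
\end{theorem}

\begin{proof}
Let $L=I({\mathcal J})$. Since $L$ is generated as a left module by the
$J$-fixed elements $N_Jg$, there is a ${\mathbb Z}[G]$-linear surjection
$\pi \colon P \to L$, where $P$ is a finite direct sum of modules
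${\mathbb Z}[G/J]$ with $J \in {\mathcal J}$.

The abelian group $N_HL$ is free, so the kernel of left multiplication by $N_H$
is a direct summand of the abelian group $L$. Choose a basis $v_1, \dots, v_n$
of $L$ such that $v_{s+1}, \dots, v_n$ is a basis of this kernel, and let
$f_1, \dots, f_n$ be the dual basis. The kernel contains $hv-v$ for all
$h \in H$ and $v \in L$, and hence $f_i(hv)=f_i(v)$ whenever $i \le s$. For
these values of $i$, the formula
$$
\theta_i(v) = \sum_{gH \in G/H} f_i(g^{-1}v)\, gH
$$
is therefore independent of the coset representatives, and defines a
${\mathbb Z}[G]$-linear map $\theta_i \colon L \to {\mathbb Z}[G/H]$. As
$N_Hv_i=0$ for $i>s$, we have
$$
\sum_{i=1}^s \theta_i(N_Hv_i)
= \sum_{gH \in G/H} \ \sum_{i=1}^n f_i(g^{-1}N_Hv_i)\, gH
= \sum_{gH \in G/H} \trace\big(g^{-1}N_H \mid L\big)\, gH. \qquad (**)
$$

The algebra ${\mathbb Q}[G]$ is the direct sum of ${\mathbb Q} \otimes L$ and a
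complementary two-sided ideal. By $(*)$ the element $g^{-1}N_H$ lies in
${\mathbb Q} \otimes L$, so it annihilates the complement, and its trace on $L$
equals its trace on ${\mathbb Q}[G]$. This trace is $|G|$ if $g \in H$, and is
zero otherwise. Thus the element $(**)$ is $|G|$ times the coset $H$.

For $i \le s$, choose $u_i \in P$ with $\pi(u_i)=v_i$. The element
$(N_Hu_1, \dots, N_Hu_s)$ of $P^s$ is fixed by $H$, so there is a
${\mathbb Z}[G]$-linear map $\psi \colon {\mathbb Z}[G/H] \to P^s$ taking the
coset $H$ to this element. Define $\varphi \colon P^s \to {\mathbb Z}[G/H]$ by
$$
\varphi(w_1, \dots, w_s) = \sum_{i=1}^s \theta_i\big(\pi(w_i)\big).
$$
Then $\varphi \circ \psi$ takes the coset $H$ to the element $(**)$. Since this
coset generates ${\mathbb Z}[G/H]$, the theorem follows.
\end{proof}

\begin{remark}
The bound is attained in every finite group. Take $H=G$, and let ${\mathcal J}$
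consist of the trivial subgroup. A map ${\mathbb Z} \to {\mathbb Z}[G]$ sends
$1$ to a multiple of $N_G$, and a map ${\mathbb Z}[G] \to {\mathbb Z}$ sends
$N_G$ to a multiple of $|G|$. Hence $c({\mathcal J},G)=|G|$.
\end{remark}

Let $F$ be a Galois number field with group $G$. We recall from \cite{RS} that
there is a contravariant additive functor on permutation
${\mathbb Z}[G]$-modules which takes ${\mathbb Z}[G/H]$ to the class group
$\Cl(F^H)$. The functor $\Hom_G(-,{\mathcal O}_F^{\times})$ does the same for
unit groups. Applying these functors to $\psi$ and $\varphi$ gives:

\begin{cor}
If $(*)$ holds, there exist $J_1, \dots, J_k \in {\mathcal J}$ and homomorphisms
$$
\Cl(F^H) \longrightarrow \bigoplus_{j=1}^k \Cl(F^{J_j})
\longrightarrow \Cl(F^H)
$$
whose composite is multiplication by $|G|$. In particular, $|G|$ kills the
kernel of the first map and the cokernel of the second. The same statements
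hold for the unit groups of these fields.
\end{cor}

\section{Nilpotent groups and sharpness}\label{nilp}

For a positive integer $m$, let $\rad(m)$ be the product of the primes dividing
$m$. We first improve Theorem \ref{main} for $p$-groups. The part of the proof
which deals with linear characters is the calculation for abelian groups found
in \cite{Fu} and \cite{BFHP}; Lemma \ref{key} takes care of the remaining
characters.

\begin{lemma}\label{pgroup}
Let $G$ be a nontrivial $p$-group. If $d({\mathcal H}) > 0$, then
$d({\mathcal H})$ divides $|G|/p$.
\end{lemma}

\begin{proof}
Let $R$ be the localization, at a prime above $p$, of the ring of integers of a
number field which splits $G$. This is a discrete valuation ring, faithfully
flat over ${\mathbb Z}_{(p)}$. Since $d({\mathcal H})$ is a power of $p$ by
Theorem \ref{main}, it is enough to show that $|G|/p$ belongs to
$I=R \otimes I({\mathcal H})$.

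Let $e_{\chi}$ be the central idempotent of an irreducible character $\chi$, and
set $e_K=N_K/|K|$ for a normal subgroup $K$. If $G'$ is the commutator subgroup,
then
$$
1 = e_{G'} + \sum_{\chi(1)>1} e_{\chi}.
$$
As $d({\mathcal H})>0$, every irreducible representation contains a nonzero
vector $v$ which is fixed by a member of ${\mathcal H}$. Lemma \ref{key},
applied to the lattice $R[G]v$, shows that $(|G|/\chi(1))\,e_{\chi} \in I$ for
all $\chi$. When $\chi(1)>1$ this degree is divisible by $p$, and so
$(|G|/p)\,e_{\chi} \in I$.

It remains to consider $e_{G'}$. If $K$ is a normal subgroup with $G/K$ cyclic,
then $K$ is the kernel of a linear character. It therefore contains a member of
${\mathcal H}$, and so $N_K \in I$. For such a subgroup $K \ne G$, let $K^+/K$
be the subgroup of order $p$ in $G/K$. Sorting the linear characters by their
kernels, we get
$$
e_{G'} = e_G + \sum_{K \ne G} (e_K - e_{K^+}).
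$$
Each of the quotients $G/K^+$ is again cyclic. For a proper subgroup $K$ with
cyclic quotient we have
$$
\frac{|G|}{p}\, e_K = \frac{|G:K|}{p}\, N_K \ \in \ I.
$$
The total coefficient of $e_G$ in the expression for $e_{G'}$ is $1-t$, where
$t$ is the number of subgroups of index $p$. Since $t \equiv 1 \bmod p$, the
element
$$
\frac{|G|}{p}\,(1-t)\, e_G = \frac{1-t}{p}\, N_G
$$
lies in $I$ as well.
\end{proof}

\begin{theorem}\label{nilpotent}
Let $G$ be a nilpotent group of order $m$. If $d({\mathcal H}) > 0$, then
$d({\mathcal H})$ divides $m/\rad(m)$. For every $m$, equality holds for some
abelian group of order $m$ and some set ${\mathcal H}$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only the primes $p$ dividing $m$ need to be considered.
Write $G=S \times Q$, where $S$ is the Sylow $p$-subgroup, and take $R$ as in
the previous proof, with fraction field splitting $Q$. Since $|Q|$ is a unit of
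$R$, the ring $R[Q]$ is a product of matrix rings $M_n(R)$, and $R[G]$ is the
product of the corresponding rings $M_n(R[S])$.

Each $H \in {\mathcal H}$ decomposes as $H_S \times H_Q$. In a given factor
$M_n(R)$ the element $N_{H_Q}$ is a unit multiple of an idempotent, so it is
either zero or generates the unit ideal. Let ${\mathcal H}'$ be the set of those
subgroups $H_S$ for which the second possibility occurs. The component of
$R \otimes I({\mathcal H})$ in $M_n(R[S])$ is then
$M_n(R \otimes I({\mathcal H}'))$, where $I({\mathcal H}')$ is formed in
${\mathbb Z}[S]$. This component contains a nonzero integer, so
$d({\mathcal H}')>0$, and by Lemma \ref{pgroup} it contains $|S|/p$. As this
holds for every factor, the $p$-part of $d({\mathcal H})$ divides $|S|/p$.

For the last assertion, let $G$ be the abelian group of order $m$ with
elementary abelian Sylow subgroups, and let ${\mathcal H}$ be the set of
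subgroups of index $\rad(m)$. Every character of $G$ is trivial on a member of
${\mathcal H}$, so $d({\mathcal H})>0$. The augmentation map takes each $N_H$ to
$m/\rad(m)$, and consequently this integer divides $d({\mathcal H})$.
\end{proof}

In particular $({\mathbb Z}/2{\mathbb Z})^n$ has a set of subgroups with
$d({\mathcal H})=|G|/2$, and so there is no bound of the form
$d({\mathcal H}) \le C|G|^{\alpha}$ with $\alpha<1$.

\begin{remark}
Without the nilpotence hypothesis, the full $p$-part of $|G|$ may be needed. Let
$q>2$ be a power of $p$, and let $G=U \rtimes T$ be the affine group of the
field ${\mathbb F}_q$, where $U={\mathbb F}_q$ and $T={\mathbb F}_q^{\times}$.
Take ${\mathcal H}=\{U,T\}$. Every nonidentity element lies either in $U$ or in
exactly one conjugate of $T$, which gives the norm relation
$$
q = N_U + \sum_{u \in U} uN_Tu^{-1} - N_UN_T .
$$
On the other hand, if $\zeta$ is a primitive $(q-1)$\,st root of unity, a
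faithful character of $G/U$ induces a ring homomorphism
${\mathbb Z}[G] \to {\mathbb Z}[\zeta]/q{\mathbb Z}[\zeta]$ which kills both
$N_U$ and $N_T$. The target has characteristic $q$, and so
$d({\mathcal H})=q$.
\end{remark}

\section{Scalar relations with arbitrary prime denominators}\label{scalar}

A norm relation is {\it scalar}\/ if it has the form $d=\sum a_HN_H$ with
$a_H \in {\mathbb Z}$. These relations are also studied in \cite{BFHP}. Let
$d_0({\mathcal H})$ be the least denominator of a scalar relation with respect
to ${\mathcal H}$, when one exists. It is the order of the class of $1$ in the
abelian group
$$
{\mathbb Z}[G] \Big/ \sum_{H \in {\mathcal H}} {\mathbb Z}N_H .
$$

\begin{theorem}
Let $G$ be an elementary abelian $2$-group, and let $r$ be a positive integer
with $15r \le |G|$. Then $G$ has a set ${\mathcal H}$ of subgroups of orders $2$
and $4$ such that
$$
d_0({\mathcal H}) = 2^{r+1}-2 .
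$$
\end{theorem}

\begin{proof}
We first choose $x_0, \dots, x_r$ and $y_1, \dots, y_r$ in $G$ so that the
elements $1$ and $x_0$, together with
$$
y_i, \quad x_{i-1}y_i, \quad x_i, \quad x_iy_i, \quad x_ix_{i-1}y_i
\qquad \text{ for } \ 1 \le i \le r, \qquad (\#)
$$
are all distinct. Start with any $x_0 \ne 1$. At the $i$\,th step, let $X$ be
the set of the $5i-3$ elements already listed. Choose $y_i$ outside
$X \cup x_{i-1}X$, and let $Y=X \cup \{y_i, \ x_{i-1}y_i\}$. Next choose $x_i$
outside $Y \cup y_iY \cup x_{i-1}y_iY$. Both choices are possible because
$3(5i-1)<|G|$.

Let ${\mathcal H}$ consist of $\langle x_0 \rangle$ and $\langle x_r \rangle$
and, for $1 \le i \le r$, the subgroups
\begin{align*}
& A_i=\langle x_{i-1}, \ y_i \rangle, \qquad
B_i=\langle x_i, \ y_i \rangle, \qquad
C_i=\langle x_i, \ x_{i-1}y_i \rangle, \\
& B_i'=\langle x_iy_i \rangle, \qquad
C_i'=\langle x_ix_{i-1}y_i \rangle .
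\end{align*}
The nonidentity elements of these subgroups are $x_0$ and the elements $(\#)$.
Consider an integer combination
$$
\sigma = sN_{\langle x_0 \rangle} + tN_{\langle x_r \rangle}
+ \sum_{i=1}^r \Big( a_iN_{A_i}+b_iN_{B_i}+c_iN_{C_i}
+b_i'N_{B_i'}+c_i'N_{C_i'} \Big),
$$
and set $a_{r+1}=t$. Reading off the coefficients of $x_0$ and of the elements
$(\#)$, in that order, we see that $\sigma \in {\mathbb Z}$ if and only if
$s+a_1=0$ and
$$
a_i+b_i \ = \ a_i+c_i \ = \ b_i+c_i+a_{i+1} \ = \ b_i+b_i' \ = \ c_i+c_i' \ = \ 0
$$
for $1 \le i \le r$. These equations say that
$$
b_i=c_i=-a_i, \qquad b_i'=c_i'=a_i, \qquad a_{i+1}=2a_i, \qquad s=-a_1,
$$
so there is exactly one solution for each integer $a_1$. For this solution
$\sigma$ is the sum of all the coefficients, namely
$$
\sigma = s+t+\sum_{i=1}^r a_i = \big(-1+2^r+(2^r-1)\big)a_1 = (2^{r+1}-2)\,a_1 .
\qedhere
$$
\end{proof}

Taking $r=\lfloor |G|/15 \rfloor$ shows that $d_0({\mathcal H})$ is not bounded
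by any polynomial in $|G|$. Taking $r=p-1$ for a prime $p$ gives
$d_0({\mathcal H})=2^p-2$, which is divisible by $p$. For these same sets of
subgroups, Lemma \ref{pgroup} shows that $d({\mathcal H})$ is a power of $2$
dividing $|G|/2$.

\end{document}
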